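\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\true}{\mathbf{true}}
\newcommand{\false}{\mathbf{false}}
\newcommand{\EXPSPACE}{\mathsf{EXPSPACE}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\mrg}{\mathsf{mrg}}
\newcommand{\ex}{\mathsf{e}}
\newcommand{\pr}{\mathsf{p}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Model-checking CTMCs against MTL]{Model-checking continuous-time Markov chains against MTL: removing the time bound}
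\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Continuous-time Markov chains (CTMCs) are a standard model of stochastic real-time systems. The probability that a CTMC meets a linear real-time specification is known to be approximable when the specification is a deterministic timed automaton. For Metric Temporal Logic (MTL), the known algorithms need a bound on the time for which the chain is observed.

We settle the problem without a time bound, in the pointwise semantics. Our starting point is the recent approach to one-clock alternating timed automata (1-ATAs) through deactivated clocks and zones. A CTMC almost surely makes infinitely many delays that deactivate all clock copies at once. Cutting at these delays gives a finite Markov chain, whose edges are found by the zone algorithm for finite words. Hence, for every MTL formula and every 1-ATA with a parity condition, the probability can be approximated to any precision, and one can decide whether it is $0$ or $1$. For MTL, the last two problems are $\EXPSPACE$-complete.

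We then show that exact comparison is impossible. It is undecidable whether the probability exceeds $1/2$, already for a one-state CTMC and a formula without singular intervals. The same holds for the Poisson process of rate $1$ and a deterministic timed automaton. With a time bound, exact comparison is decidable for all of MTL.
\end{abstract}

\maketitle

\section{Introduction}

\para{Model-checking stochastic real-time systems.}
A continuous-time Markov chain (CTMC) $\Cc$ produces a random infinite timed word. Given a specification $\varphi$, we want to know the probability $\Pr_\Cc(\varphi)$ that this word satisfies it. The question comes in three forms. The \emph{qualitative} problems ask whether the probability is positive, and whether it is $1$. The \emph{approximation} problem asks for its value up to a given error. The \emph{threshold} problem asks how it compares with a given rational.

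Chen, Han, Katoen and Mereacre~\cite{CHKM11} studied specifications given by deterministic timed automata (DTAs). They solved the qualitative problems and described the probability by integral equations. Fu~\cite{Fu13} gave an approximation algorithm with error bounds. For Metric Temporal Logic (MTL), Chen, Diciolla, Kwiatkowska and Mereacre~\cite{CDKM11} gave approximation algorithms over a time interval of fixed length. To our knowledge, all three problems have remained open for MTL over unbounded time, and so has the threshold problem for DTAs with several clocks. We settle these questions for the pointwise semantics.

\para{The challenge.}
The usual method multiplies the chain with a deterministic automaton for the specification. Such an automaton need not exist, even for formulas without singular intervals~\cite{MNP05}. The natural automata for MTL are one-clock alternating timed automata (1-ATAs), which keep an unbounded number of copies of their clock. A CTMC does not limit this number, since it can make arbitrarily many steps in one time unit. Moreover, the words are infinite, and on infinite words even satisfiability of MTL is undecidable~\cite{OW06}.

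A lower bound meets the opposite difficulty. In a CTMC no player picks the delays, and almost surely no two events are exactly one time unit apart. Both usual ways of encoding a counter are therefore unavailable.

\para{Contributions.}
We build on an idea of Bouyer, Srivathsan and Vishwanath~\cite{BSV25}, developed for finite words and non-probabilistic models. A clock copy whose value has ceased to matter is \emph{deactivated}, and only its location is kept. The active copies are handled by zones, and the analysis becomes cheaper when their number, the \emph{width}, is bounded. In a CTMC, a delay above the largest constant deactivates every copy, and such delays almost surely recur. We obtain the following results.
\begin{itemize}
\item For 1-ATAs with a parity condition, the qualitative problems are decidable and the probability can be approximated to any precision (Theorem~\ref{thm:ata}).
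\item The same holds for full MTL. Here the width can be bounded, and the qualitative problems are $\EXPSPACE$-complete (Theorem~\ref{thm:mtl}).
\item The threshold problem is undecidable, both for MTL and for DTAs (Theorem~\ref{thm:undec}). This is our main technical result. The reduction stores counters in the volumes of zones with unboundedly many variables, and makes incorrect computations cancel in a difference of two probabilities.
\item With a time bound, the threshold problem for MTL is decidable (Theorem~\ref{thm:bounded}).
\end{itemize}

\para{Related work.}
Model-checking of CTMCs began with the branching-time logic CSL~\cite{ASSB00,BHHK03}. Aziz et al.~\cite{ASSB00} decide its thresholds using the Lindemann--Weierstrass theorem. One-clock DTA specifications were introduced in~\cite{DHS09}, and qualitative verification against deterministic timed specifications goes back to~\cite{ACD91}. It is known that a timed process forgets its clocks after a long delay: this underlies the analysis of reactive stochastic timed automata in~\cite{BBB14}. Those models have a fixed set of clocks and are checked against deterministic automata.

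Emptiness of 1-ATAs on finite words was proved decidable in~\cite{OW07,LW08}, and the zone algorithm is from~\cite{BSV25}. Our bound on the width uses a familiar observation from translations of MTL without singular intervals, namely that a group of nearby events can be represented by its first and last members~\cite{AFH96,BEG13}. Our time-bounded result combines the argument of~\cite{ASSB00} with the stacking of unit intervals of Ouaknine, Rabinovich and Worrell~\cite{ORW09}.

Threshold problems are undecidable for stochastic timed games with two players~\cite{BF09} or one player~\cite{ABK16}. In those reductions a player chooses delays that encode the counters. Computing volumes of timed languages by iterated integration is due to Asarin, Basset and Degorre~\cite{ABD15}.

\para{Organization.}
Section~\ref{sec:prelim} gives the definitions. Section~\ref{sec:chain} builds the finite Markov chain for 1-ATAs, and Section~\ref{sec:mtl} adapts it to MTL. Section~\ref{sec:threshold} proves undecidability of the threshold problem. Section~\ref{sec:bounded} treats the time-bounded case.

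\section{CTMCs and their timed specifications}\label{sec:prelim}

A \emph{timed word} over a finite alphabet $\Sigma$ is a finite or infinite sequence $w=(d_1,a_1)(d_2,a_2)\dots$ of \emph{events}, with delays $d_i\ge 0$ and letters $a_i\in\Sigma$. Its timestamps are $t_0=0$ and $t_i=d_1+\dots+d_i$. Intervals are non-empty and have endpoints in $\mathbb{N}\cup\{\infty\}$, written in binary. A real is \emph{computable} from an input if an algorithm, given the input and a rational $\varepsilon>0$, returns a rational within $\varepsilon$ of it.

\begin{defi}[CTMC]
A CTMC is a tuple $\Cc=(S,\Sigma,s_0,R)$, where $S$ is a finite set of states, $s_0\in S$ is initial, and $R:S\times\Sigma\times S\to\mathbb{Q}_{\ge0}$ gives the rates. We require that $E(s)=\sum_{a,s'}R(s,a,s')$ is positive for every $s$. A \emph{path} is a sequence of consecutive transitions of positive rate.
\end{defi}

In state $s$, the chain waits for an exponential delay of rate $E(s)$. It then emits $a$ and moves to $s'$ with probability $R(s,a,s')/E(s)$. The state-labelled chains of~\cite{CHKM11,Fu13} are the case where each transition emits the label of its source. For a Borel set $L$ of non-empty finite timed words, put
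\[
\mu_{s,s'}(L)=\sum_{n\ge1}\ \sum_{\substack{s=r_0,\dots,r_n=s'\\ a_1,\dots,a_n}}\ \int_{(d_1,a_1)\dots(d_n,a_n)\in L}\ \prod_{i=1}^n R(r_{i-1},a_i,r_i)\,e^{-E(r_{i-1})d_i}\ \mathrm{d}d_1\cdots\mathrm{d}d_n .
\]
The $n$-th summand is the probability that the first $n$ steps from $s$ produce a word of $L$ and end in $s'$.

\para{MTL.}
Formulas are given by $\varphi:=a\mid\neg\varphi\mid\varphi\land\varphi\mid\X_I\varphi\mid\varphi\U_I\varphi$, with $a\in\Sigma$ and $I$ an interval. On a finite or infinite word $w$, the Boolean connectives have their usual meaning, and:
\begin{itemize}
\item $(w,i)\models a$ if $a_i=a$;
\item $(w,i)\models\X_I\varphi$ if event $i+1$ exists, $d_{i+1}\in I$ and $(w,i+1)\models\varphi$;
\item $(w,i)\models\varphi_1\U_I\varphi_2$ if some $k\ge i$ has $t_k-t_i\in I$, $(w,k)\models\varphi_2$, and $(w,j)\models\varphi_1$ for all $i\le j<k$.
\end{itemize}
The word satisfies $\varphi$ if $(w,1)\models\varphi$. We omit the interval $[0,\infty)$, and write $\F_I\varphi$ for $\true\U_I\varphi$ and $\G_I\varphi$ for $\neg\F_I\neg\varphi$.

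\begin{defi}[1-ATA]
A parity 1-ATA is a tuple $\Aa=(Q,\Sigma,q_0,\delta,\Omega)$, with a finite set $Q$ of locations, an initial location $q_0$, and priorities $\Omega:Q\to\mathbb{N}$. Each $\delta(q,a)$ is $\true$, $\false$, or a positive Boolean combination of intervals and of atoms $q'$ and $x.q'$ with $q'\in Q$.
\end{defi}

A \emph{run} on $w$ from $(q,v)$ is a tree with root $(q,v)$. For each event $i$, every node $(p,u)$ at depth $i-1$ chooses a set of atoms which, together with the intervals containing $u+d_i$, satisfies $\delta(p,a_i)$. It has a child $(q',u+d_i)$ for each chosen atom $q'$, and a child $(q',0)$ for each chosen atom $x.q'$. An infinite word is accepted if it has a run from $(q_0,0)$ in which, on every infinite branch, the largest priority seen infinitely often is even. A 1-ATA on finite words has final locations in place of priorities. It accepts a word of length $n$ if, in some run from $(q_0,0)$, all nodes at depth $n$ have final locations.

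DTAs are as in~\cite{AD94,CHKM11}. A DTA accepts an infinite word if its run visits a final location. We use two known results.

\begin{fact}[\cite{OW07,LW08,BSV25}]\label{fact:ata}
On finite words, languages of 1-ATAs are effectively closed under Boolean operations, and their emptiness is decidable. Emptiness can be decided by exploring the zone graph of~\cite{BSV25}, pruned by entailment.
\end{fact}

\begin{fact}[\cite{Saf88,GTW02}]\label{fact:omega}
An untimed alternating parity automaton can be effectively converted to an equivalent deterministic Rabin automaton. A B\"uchi automaton with $n$ states has an equivalent deterministic Rabin automaton with $O(n)$ pairs, whose states have descriptions of size polynomial in $n$. Its successor function and membership in its pairs are computable in time polynomial in $n$, given the B\"uchi transitions on the letter read.
\end{fact}

\section{A finite Markov chain for 1-ATAs}\label{sec:chain}

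Fix a CTMC $\Cc$, a parity 1-ATA $\Aa$, and an integer $M\ge1$ that bounds the finite endpoints of the intervals of $\Aa$. A delay is \emph{long} if it exceeds $M$. We start with an example of what a long delay does.

\begin{exa}
Consider the property $\G(a\to\F_{[1,2]}b)\land\G\F c$, with $M=2$, and the word
\[
(0.4,a)(0.3,a)(1.2,b)\ \big|\ (2.7,c)(0.5,a)\ \big|\ (3.1,b)\dots
\]
The bars precede the long delays. An automaton for the property starts a clock copy at each $a$. The values of the first two copies are needed when the first $b$ is read. The third copy is still waiting at the second bar, and it will fail whatever its value. A copy waiting for a $c$ survives the bar, again whatever its value. So only locations carry information across a bar.
\end{exa}

\subsection{Blocks and profiles.}
A \emph{block} is a non-empty finite timed word in which no delay is long, except possibly the first. Given the past, each delay of $\Cc$ is long with probability at least $\min_s e^{-E(s)M}>0$. So almost surely there are infinitely many long delays, and we consider only such words. Each of them has a unique factorization $w=b_0b_1\dots$ into blocks in which $b_1,b_2,\dots$ start with long delays.

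In a run on a block, consider a branch that reads the whole block. Its \emph{summary} is the pair formed by its last location and its largest priority, the root excluded.

\begin{defi}[Profile]
The profile of a block $b$ is the set $f_b$ of pairs $(q,P)$, with $P\subseteq Q\times\Omega(Q)$, such that some run on $b$ from $(q,0)$ has all its summaries in $P$.
\end{defi}

There are finitely many profiles. Every clock value tested in such a run has the form $t_j-t_i$, so profiles have the following property.
\begin{itemize}
\item[($*$)] The profile of a block can be computed from its letters and from the outcomes of comparing each $t_j-t_i$, for $0\le i<j$, with $0,1,\dots,M$.
\end{itemize}
In particular, the blocks with a given profile form a Borel set.

\begin{lem}\label{lem:regular}
One can compute a deterministic Rabin automaton that accepts $f_{b_0}f_{b_1}\dots$ iff $\Aa$ accepts $b_0b_1\dots$.
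\end{lem}
\begin{proof}
By Fact~\ref{fact:omega}, an untimed alternating parity automaton suffices. Its states are the pairs $(q,k)\in Q\times\Omega(Q)$, with priority $k$, and it starts in $(q_0,\Omega(q_0))$. Its transition from $(q,k)$ on $f$ is $\bigvee_{(q,P)\in f}\bigwedge P$.

Suppose a block starts with a long delay. On each branch of a run, every value tested up to the first reset exceeds $M$, and so lies in exactly the unbounded intervals. A run from $(q,v)$ therefore gives a run from any $(q,v')$, with the same choices of atoms and the same summaries.

Now cut an accepting run of $\Aa$ at the ends of the blocks, and label each node at a cut by the summary of the piece of branch leading to it. By the previous paragraph, this is a run of the untimed automaton. Conversely, take an accepting run of the untimed automaton. Replace each transition by a run on the block that witnesses the chosen pair $(q,P)$, started from the actual clock value. Continue each branch as the untimed run continues from its summary. This gives a run of $\Aa$. In both directions acceptance is preserved, since the largest priority seen infinitely often on a branch is the largest one seen infinitely often in its summaries.
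\end{proof}

\subsection{The profile chain.}
By adding a copy of $s_0$, we may assume that no transition enters $s_0$. Let $L_{s,f}$ be the set of blocks with profile $f$, where for $s\neq s_0$ we also require the first delay to be long. Put $\ell(s_0)=1$, and $\ell(s)=e^{-E(s)M}$ for $s\ne s_0$. The \emph{profile chain} is the discrete-time Markov chain on $S$ that starts in $s_0$, and moves from $s$ to $s'$ while emitting $f$ with probability
\[
\kappa(s,f,s')=\mu_{s,s'}(L_{s,f})\,\ell(s')/\ell(s).
\]

\begin{lem}\label{lem:markov}
For each $s$, the numbers $\kappa(s,f,s')$ sum to $1$. The sequence $f_{b_0}f_{b_1}\dots$ obtained from $\Cc$ has the same distribution as the sequence emitted by the profile chain.
\end{lem}
\begin{proof}
The product $\mu_{s,s'}(L_{s,f})\ell(s')$ is the probability that, from $s$, the chain produces a block of $L_{s,f}$ ending in $s'$ and then a long delay. Summing over $f$ and $s'$ gives $1$ if $s=s_0$. Otherwise it gives the probability that the first delay is long. In both cases the sum is $\ell(s)$.

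Consider the event that $b_i$ has profile $f_i$ and ends in $s_{i+1}$, for all $i\le n$. It says that the word starts with blocks from $L_{s_0,f_0},\dots,L_{s_n,f_n}$, ending in these states, followed by a long delay. Sum over the lengths of the blocks and apply the Markov property. The probability is
\[
\ell(s_{n+1})\prod_{i=0}^n\mu_{s_i,s_{i+1}}(L_{s_i,f_i})=\prod_{i=0}^n\kappa(s_i,f_i,s_{i+1}).\qedhere
\]
\end{proof}

\subsection{Computing the edges.}
Approximating $\kappa$ is not enough, because an edge of tiny probability can decide the long-run behaviour. We need to know exactly which edges are present. Call a finite word \emph{generic} if no $t_j-t_i$ with $0\le i<j$ belongs to $\{0,\dots,M\}$.

\begin{lem}\label{lem:generic}
We have $\kappa(s,f,s')>0$ iff $L_{s,f}$ contains a generic word whose letters label a path from $s$ to $s'$. Moreover, $\kappa(s,f,s')$ is computable.
\end{lem}
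\begin{proof}
Fix the letters of a word. The delay vectors that are not generic lie in finitely many hyperplanes, and so have measure zero. By ($*$), membership in $L_{s,f}$ is constant on a neighbourhood of each generic vector. The density defining $\mu_{s,s'}$ is positive everywhere if the letters label a path from $s$ to $s'$, and zero otherwise. This proves the first claim.

For $k\ge1$, consider the letter sequences of length $n\le k$, and the closed cubes of the grid of mesh $2^{-k}$ in $[0,k]^n$ that contain only generic vectors. All comparisons in ($*$) are constant on such a cube, so we can list the cubes contained in $L_{s,f}$. The $\mu_{s,s'}$-measure of a cube is computable, since its integral factors into integrals of exponentials. As $k$ grows, the total measure of the listed cubes increases to $\mu_{s,s'}(L_{s,f})$. Hence we can compute lower bounds converging to each $\kappa(s,f,s')$. For fixed $s$, these finitely many numbers sum to $1$, so we get converging upper bounds too.
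\end{proof}

\begin{lem}\label{lem:edges}
It is decidable whether $\kappa(s,f,s')>0$.
\end{lem}
\begin{proof}
We recognize the words of Lemma~\ref{lem:generic} by a 1-ATA on finite words, and apply Fact~\ref{fact:ata}. For a pair $(q,P)$, simulate $\Aa$ from $q$, record in the location the largest priority seen after the root, and take $P$ as the final locations. This automaton accepts a block $b$ iff $(q,P)\in f_b$. A Boolean combination of such automata checks that $f_b=f$.

The conditions on long delays are checked by resetting the clock at each event. The condition on the letters needs no clock. For genericity, start a copy at time $0$ and at every event, and let it check at all later events that its value is outside $\{0,\dots,M\}$. Finally, intersect these automata.
\end{proof}

\begin{thm}\label{thm:ata}
Given a CTMC $\Cc$ and a parity 1-ATA $\Aa$, one can decide whether $\Pr_\Cc(\Aa)>0$ and whether $\Pr_\Cc(\Aa)=1$. The number $\Pr_\Cc(\Aa)$ is computable.
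\end{thm}
\begin{proof}
Take the product of the profile chain with the Rabin automaton of Lemma~\ref{lem:regular}. It is a finite Markov chain. Its graph is known by Lemma~\ref{lem:edges}, and its transition probabilities are computable by Lemma~\ref{lem:generic}. Almost surely it enters a bottom strongly connected component and visits all states of that component infinitely often. Call a bottom component accepting if its set of states meets the Rabin condition. By Lemmas~\ref{lem:regular} and~\ref{lem:markov}, $\Pr_\Cc(\Aa)$ is the probability of reaching an accepting component.

This probability is positive iff some reachable bottom component is accepting, and it is $1$ iff all of them are. Its values at the transient states solve a linear system with matrix $\mathrm{Id}-T$, where $T$ is the transition matrix restricted to these states. This matrix is invertible, and all coefficients of the system are computable. So the solution is computable by Cramer's rule.
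\end{proof}

\section{Improving the construction for MTL}\label{sec:mtl}

Emptiness of 1-ATAs is not primitive recursive~\cite{OW07,LW08}. For MTL we can do much better, by defining profiles on the formula and bounding the number of active variables. Fix a formula $\varphi$, and let $M\ge1$ be least such that it bounds the finite endpoints in $\varphi$.

\subsection{Profiles of a formula.}
Let $\Psi$ consist of the subformulas of $\varphi$, together with $\psi_1\U\psi_2$ for each subformula $\psi_1\U_I\psi_2$. For $w=b_0b_1\dots$, let $T_i\subseteq\Psi$ be the set of formulas that hold in $w$ at the first event of $b_i$.

For $\psi\in\Psi$ and $T\subseteq\Psi$, we define a formula $\psi^T$ to be evaluated on a single block. The translation fixes letters and commutes with $\neg$ and $\land$. For bounded $I$ it also commutes with $\X_I$ and $\U_I$. For unbounded $I$, put
\begin{align*}
(\X_I\psi)^T&=\X_I\psi^T\ \lor\ (\neg\X\,\true\land[\psi\in T]),\\
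(\psi_1\U_I\psi_2)^T&=(\psi_1^T\U_I\psi_2^T)\ \lor\ (\G\psi_1^T\land[\psi_1\U\psi_2\in T]),
\end{align*}
where a condition in brackets stands for its truth value. An event of $b_i$ is more than $M$ away from every event of a later block, so their distance lies in $I$ iff $I$ is unbounded. Induction on $\psi$ then gives, for every event of $b_i$:
\begin{equation}\label{eq:local}
\text{$\psi$ holds at this event in $w$}\iff\text{$\psi^{T_{i+1}}$ holds at this event in $b_i$.}
\end{equation}
The \emph{profile} of a block $b$ is now the function $f_b:2^\Psi\to2^\Psi$ given by $f_b(T)=\{\psi\in\Psi\mid b\models\psi^T\}$. It satisfies ($*$), so Lemmas~\ref{lem:markov} and~\ref{lem:generic} hold for it with the same proofs.

\begin{lem}\label{lem:buchi}
There is a B\"uchi automaton with $2^{O(|\varphi|)}$ states that accepts $f_{b_0}f_{b_1}\dots$ iff $b_0b_1\dots\models\varphi$. Its transitions on a given profile are computable in time $2^{O(|\varphi|)}$.
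\end{lem}
\begin{proof}
The automaton guesses sets $T'_0,T'_1,\ldots\subseteq\Psi$ with $\varphi\in T'_0$. It checks that:
\begin{enumerate}
\item $T'_i=f_{b_i}(T'_{i+1})$ for all $i$;
\item for each untimed until formula $\chi\in\Psi$, there are infinitely many $i$ such that $\chi\notin T'_i$ or $\chi\in f_{b_i}(T'_{i+1}\setminus\{\chi\})$.
\end{enumerate}
A counter cycling through $\Psi$ turns (2) into a B\"uchi condition. It remains to show that $(T_i)$ is the only sequence satisfying (1) and (2).

The sequence $(T_i)$ satisfies (1) by~\eqref{eq:local}. For this sequence, the second alternative in (2) says that $\chi$ holds at the start of $b_i$ with a witness inside $b_i$. If $\chi\in T_i$, this happens in the block $b_j$, with $j\ge i$, that contains a witness. So (2) holds.

Conversely, let $(T'_i)$ satisfy (1) and (2). Order $\Psi$ by number of operators, placing each untimed until before its timed variants. We show by induction along this order that $\psi\in T'_i$ iff $\psi\in T_i$, for all $i$. If $\psi$ is not an untimed until, then $\psi^T$ depends only on which earlier formulas belong to $T$, and (1) gives the claim. For $\chi=\psi_1\U\psi_2$, condition (1) and the induction hypothesis give
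\[
\chi\in T'_i\iff A_i\lor(B_i\land\chi\in T'_{i+1}).
\]
Here $A_i$ says that $\chi$ holds in $w$ at the start of $b_i$ with a witness inside $b_i$, and $B_i$ says that $\psi_1$ holds in $w$ throughout $b_i$. By (2), infinitely many $i$ satisfy $\chi\notin T'_i$ or $A_i$. Hence $\chi\in T'_i$ iff there is $j\ge i$ such that $B_i,\dots,B_{j-1}$ and $A_j$ hold. This is equivalent to $\chi\in T_i$.
\end{proof}

\subsection{Bounding the width.}
On generic words, an until formula never needs more than two timestamps from one unit of time. Together with deactivation, this bounds the number of active variables.

\begin{lem}\label{lem:width}
Let $\Phi$ be an MTL formula with finite endpoints at most $M$, and let $s,s'\in S$. In space polynomial in $|\Phi|$, $M$ and $|\Cc|$, one can decide whether some generic block satisfies $\Phi$ and labels a path from $s$ to $s'$. If one does, its first delay can be taken long.
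\end{lem}
\begin{proof}
A small perturbation of a generic word preserves all comparisons in ($*$). So we may look for a block whose events have distinct non-zero fractional parts in their timestamps. We guess its events from last to first, and compute the truth value of every subformula at the current event $i$. Timestamps may become negative during this process. At the end we add a large integer to all of them, which preserves $\Phi$ and makes the first delay long.

For a subformula $\psi_1\U_I\psi_2$, let $W_i$ be the set of $k\ge i$ such that $\psi_2$ holds at $k$ and $\psi_1$ holds at $i,\dots,k-1$. To obtain $W_i$ from $W_{i+1}$, empty the set if $\psi_1$ fails at $i$, and then add $i$ if $\psi_2$ holds at $i$. The subformula holds at $i$ iff $t_k\in t_i+I$ for some $k\in W_i$. We store only a part of $W_i$.
\begin{itemize}
\item We deactivate $k$ once $\lfloor t_k\rfloor-\lfloor t_i\rfloor>M$. From then on, its distance to the current event exceeds $M$. One bit records whether $W_i$ has a deactivated element.
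\item Among the other elements whose timestamps have the same integer part, we keep the earliest and the latest.
\end{itemize}
These data can be maintained under emptying the set and adding $i$. They also determine the truth value. If $I$ is not singular, then $t_i+I$ has length at least $1$, so it cannot lie strictly between two timestamps with the same integer part. Thus, if it contains a timestamp dropped by the second rule, it contains a kept one. If $I$ is singular, only $k=i$ can qualify, and this element is kept.

We therefore store at most $2(M+1)$ timestamps per until formula, and the timestamp of the current event. We represent them by their integer parts relative to $\lfloor t_i\rfloor$ and by the order of their fractional parts. To add event $i-1$, we guess its transition in $\Cc$, the number $\lfloor t_i\rfloor-\lfloor t_{i-1}\rfloor\in\{0,\dots,M\}$, and the place of its fractional part in the order. We check that the transitions are consecutive and that $0<t_i-t_{i-1}<M$. The guesses determine every comparison needed for the $\X_I$ and $\U_I$ subformulas. Every such sequence of guesses is realized by a word, since each gap in the order contains an unused fractional part.

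We start with a transition entering $s'$. We may stop and accept when the current transition leaves $s$ and $\Phi$ holds. This nondeterministic procedure uses polynomial space, and Savitch's theorem concludes the proof.
\end{proof}

\subsection{Complexity.}

\begin{thm}\label{thm:mtl}
Given a CTMC $\Cc$ and an MTL formula $\varphi$, the number $\Pr_\Cc(\varphi)$ is computable. Deciding whether it is positive, and deciding whether it is $1$, are both $\EXPSPACE$-complete.
\end{thm}
\begin{proof}
A block has profile $f$ iff it satisfies
\[
\Phi_f=\bigwedge_{T\subseteq\Psi}\Big(\bigwedge_{\psi\in f(T)}\psi^T\ \land\bigwedge_{\psi\in\Psi\setminus f(T)}\neg\psi^T\Big).
\]
The size of $\Phi_f$, the size of $f$ and the number $M$ are all $2^{O(|\varphi|)}$. By Lemmas~\ref{lem:generic} and~\ref{lem:width}, we can test $\kappa(s,f,s')>0$ in exponential space. Determinize the automaton of Lemma~\ref{lem:buchi} using Fact~\ref{fact:omega}, and take its product with the profile chain. Computability follows as in Theorem~\ref{thm:ata}.

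A state of the product has a description of exponential size. An edge can be tested in exponential space, by enumerating the profiles. By Savitch's theorem, reachability can be tested in exponential space as well. By enumerating states, we can then test whether a state is reachable, whether it lies in a bottom component, and whether that component is accepting. This gives both upper bounds. Hardness is a standard encoding of Turing machines, given in Appendix~\ref{sec:appendix}.
\end{proof}

\section{The threshold problem}\label{sec:threshold}

We can approximate the probabilities of the profile chain, and test each of them for zero. The next theorem shows that the probability of a specification still cannot be compared with a rational.

\begin{thm}\label{thm:undec}
It is undecidable whether the probability of a specification exceeds $1/2$, and whether it equals $1/2$. This holds in each of the following settings.
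\begin{enumerate}
\item The CTMC has one state, and the specification is an MTL formula whose only intervals are $[0,1)$, $(1,\infty)$ and $[0,\infty)$.
\item The CTMC is the fixed Poisson process of rate $1$ over one letter, and the specification is a DTA with $12$ clocks whose only constant is $1$.
\end{enumerate}
\end{thm}

We reduce from the halting problem for deterministic two-counter machines started with zero counters, which is undecidable~\cite{Min67}.

\para{The idea.}
The word is divided into rounds of one time unit. Each round has about ten events, which are compared only with events of the previous round. Given the current round, the possible earlier timestamps form a zone whose number of variables keeps growing. We describe its volume by a polynomial in $x,y,z$. Changing the comparisons in one round lets us multiply this polynomial by a variable, differentiate it, or identify its variables. A counter value $m$ will be a factor $(x-z)^m$. Differentiation lowers $m$, and identifying $x$ with $z$ gives zero unless $m=0$. The minus signs are obtained by subtracting the probabilities of two events.

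\subsection{Frames and moves.}
We first treat a single counter. A \emph{frame} is a tuple $p=(g,u,u',v,v')$ of reals, called \emph{points}, with $0<g<u<u'<v<v'$. It describes three intervals $(0,g)$, $(u,u')$ and $(v,v')$. We associate them with the variables $z$, $x$ and $y$. For a polynomial $F\in\mathbb{Q}[z,x,y]$, define a function $\widehat F$ on frames by linearity and
\[
\widehat{z^ix^jy^k}\,(p)=\frac{g^i}{i!}\cdot\frac{(u'-u)^j}{j!}\cdot\frac{(v'-v)^k}{k!}.
\]

A \emph{move} relates an old frame $(\bar g,\bar u,\bar u',\bar v,\bar v')$ to a new frame $(g,u,u',v,v')$, and may involve one \emph{extra point} $\eta$. We say that the frame \emph{grows} if
\[
\bar g<g,\qquad u<\bar u,\qquad \bar u'<u',\qquad v<\bar v,\qquad \bar v'<v'.
\]
There are seven moves, each with a linear operator on polynomials. We write $D=zx^2y^2$, $\theta_x=x\,\partial/\partial x$ and $\theta_y=y\,\partial/\partial y$.
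\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|l}
\text{move}&\text{condition on the frames}&\text{extra point}&\text{image of }F\\\hline
\id&\text{grows}&\text{none}&DF\\
\ex_z&\text{grows}&\bar g<\eta<g&DzF\\
\ex_x&\text{grows}&\bar u'<\eta<u'&DxF\\
\ex_y&\text{grows}&\bar v'<\eta<v'&DyF\\
\pr_x&\text{grows}&\bar u<\eta<\bar u'&Dx(\theta_x+1)F\\
\pr_y&\text{grows}&\bar v<\eta<\bar v'&Dy(\theta_y+1)F\\
\mrg&\bar v'<g&\text{none}&z^5F(z,z,z)
\end{array}
\]
Every move increases both $g$ and $v'$. Every extra point lies in $(0,v')$, and the move determines its place among the points of the new frame.

Let $\sigma$ be a sequence of $N$ moves. A \emph{history} for $\sigma$ consists of frames $p_0,\dots,p_N$ and the required extra points, such that the $r$-th move relates $p_{r-1}$ to $p_r$ for each $r$. Let $F_\sigma$ be obtained from the polynomial $1$ by applying the operators of the moves of $\sigma$, from first to last.

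\begin{lem}\label{lem:volume}
For every frame $p$, the histories for $\sigma$ with $p_N=p$ form a set of volume $\widehat{F_\sigma}(p)$ in the remaining coordinates.
\end{lem}
\begin{proof}
For $N=0$ there are no remaining coordinates, and the volume is $1$. For the induction step, by Fubini's theorem and linearity, it suffices to fix the new frame and integrate $\widehat{z^ix^jy^k}$ over the old frame and the extra point. We use Dirichlet's integral: if $n$ ordered points cut an interval of length $L$ into pieces of lengths $l_0,\dots,l_n$, then integrating over these points gives
\[
\int\prod_{h=0}^n\frac{l_h^{\,i_h}}{i_h!}=\frac{L^{\,i_0+\dots+i_n+n}}{(i_0+\dots+i_n+n)!}.
\]

For $\id$, the old points range over three independent groups: $\bar g$ in $(0,g)$, the pair $\bar u<\bar u'$ in $(u,u')$, and the pair $\bar v<\bar v'$ in $(v,v')$. The order between the groups is inherited from the new frame. So the exponents $i,j,k$ increase by $1,2,2$, which is multiplication by $D$. For $\ex_z$, $\ex_x$ and $\ex_y$, the corresponding group has one more ordered point, so its exponent increases by one more.

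For $\pr_x$, integrating over $\eta$ first gives a factor $\bar u'-\bar u$. This replaces $x^j$ by $(j+1)x^{j+1}=x(\theta_x+1)x^j$, and we continue as for $\id$. The case of $\pr_y$ is the same. For $\mrg$, the five old points are arbitrary ordered points of $(0,g)$, and the result is $z^{i+j+k+5}$.
\end{proof}

\subsection{Counters as polynomials.}
A polynomial \emph{represents} $m\in\mathbb{N}$ if it has the form $c\,z^h(xy)^k(x-z)^m$, with $c>0$ and $h,k\in\mathbb{N}$. In particular, $1$ represents $0$. We define four \emph{operations}. Each is a signed sum of sequences of three moves, which we call its \emph{terms}:
\begin{align*}
\mathsf{skip}&=\id\ \id\ \id, &
\mathsf{inc}&=\ex_x\ \id\ \id\ -\ \ex_z\ \id\ \id,\\
\mathsf{zero}&=\mrg\ \id\ \id, &
\mathsf{dec}&=\pr_x\ \ex_y\ \ex_y\ -\ \pr_y\ \ex_x\ \ex_y .
\end{align*}
An operation acts on polynomials by the corresponding signed sum of operators, with moves applied from left to right. The terms of one operation have the same number of extra points.

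\begin{exa}
Starting from $1$, the moves $\ex_x$ and $\ex_z$ give $zx^3y^2$ and $z^2x^2y^2$. Their difference is $D(x-z)$, which represents $1$. A following $\mrg$ maps both monomials to $z^{11}$. So the histories for $\ex_x\,\mrg$ and for $\ex_z\,\mrg$ have the same volume, and the difference vanishes. This is how a wrong claim that the counter is zero gets cancelled.
\end{exa}

\begin{lem}\label{lem:counter}
Let $F$ represent $m$. Then $\mathsf{skip}(F)$ represents $m$, and $\mathsf{inc}(F)$ represents $m+1$. If $m>0$, then $\mathsf{dec}(F)$ represents $m-1$ and $\mathsf{zero}(F)=0$. If $m=0$, then $\mathsf{dec}(F)=0$ and $\mathsf{zero}(F)$ represents $0$.
\end{lem}
\begin{proof}
Composing the operators in the table gives
\begin{align*}
\mathsf{skip}(F)&=D^3F, & \mathsf{inc}(F)&=D^3(x-z)F,\\
\mathsf{zero}(F)&=D^2z^5F(z,z,z), & \mathsf{dec}(F)&=D^3xy^2(\theta_x-\theta_y)F .
\end{align*}
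Multiplication by $D$ does not change the number represented, so the claims about the first three are immediate. The operator $\theta_x-\theta_y$ is a derivation. It maps $z$ and $xy$ to $0$, and it maps $x-z$ to $x$. Let $F=c\,z^h(xy)^k(x-z)^m$. Then $\mathsf{dec}(F)=0$ if $m=0$, and otherwise $\mathsf{dec}(F)=cm\,D^3z^h(xy)^{k+2}(x-z)^{m-1}$.
\end{proof}

\subsection{From histories to timed words.}
We place the two counters at the two ends of the unit interval, which we call sides $1$ and $2$. A \emph{schedule} $\sigma$ is a sequence of $N$ pairs of moves, with at least one $\id$ in each pair. Write $\sigma_1$ and $\sigma_2$ for its two projections.

A schedule assigns roles to consecutive events of a timed word. First comes one event, the \emph{origin}, and then come rounds $0,\dots,N$. Round $r$ has one event for each point of the $r$-th frame of each side, and one for the extra point of the $r$-th pair of moves if there is one. It lists the points of side $1$ in increasing order, and then those of side $2$ in decreasing order. So each round has $10$ or $11$ events. An event of round $r$ that occurs at time $t$ after the origin denotes the point
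\[
t-r\quad\text{on side 1},\qquad\qquad r+1-t\quad\text{on side 2}.
\]

Each inequality of a move between an old point and a new or extra point now reads $t_j-t_i<1$ or $t_j-t_i>1$, for events $i<j$ in consecutive rounds. We add one more constraint: the last event of round $0$ occurs less than one time unit after the origin. A word \emph{follows} $\sigma$ from a given origin if it satisfies all these constraints. We assume throughout that delays are positive, which holds almost surely.

Each constraint relates events at most $12$ positions apart. Indeed, consecutive copies of a frame point are $10$ positions apart, plus at most one extra point from each of the two rounds. An extra point is compared only with old copies of its neighbours in its own round, so the same bound applies to it.

\begin{lem}\label{lem:prob}
Let the delays after the origin be independent and exponential with rate $\lambda$. Let $\sigma$ be a schedule of length $N$ that ends with $(\id,\id)$ and has $n$ events after the origin. The probability of following $\sigma$ is
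\[
\lambda^n\int \widehat{F_{\sigma_1}}(p_1)\,\widehat{F_{\sigma_2}}(p_2)\,e^{-\lambda(N+1-g_2)}\ \mathrm{d}p_1\,\mathrm{d}p_2,
\]
where $p_c=(g_c,u_c,u'_c,v_c,v'_c)$ range over the frames with $v'_1+v'_2<1$.
\end{lem}
\begin{proof}
We claim that the increasing sequences of times that follow $\sigma$ correspond exactly to the pairs of histories for $\sigma_1$ and $\sigma_2$ whose last frames satisfy $v'_1+v'_2<1$.

Take such a sequence of times. In round $0$, the point $g$ is positive on side $1$ because times increase, and on side $2$ by the additional constraint. In each round, the order of the events puts the points of each side in the prescribed order. The constraints give the other inequalities of the moves. In particular $g$ increases, and so stays positive. We thus have two histories. In round $N$, side $1$ precedes side $2$, which means $N+v'_1<N+1-v'_2$.

Conversely, take two such histories. Since $v'$ increases with each move, $v'_1+v'_2<1$ holds in every round. All points of a side lie in $(0,v']$. Hence the events of round $r$ lie in $(r,r+1)$, in the prescribed order. The times therefore increase, and they satisfy all constraints. This proves the claim.

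The correspondence translates or reflects each coordinate, so it preserves volume. The density of the $n$ times is $\lambda^ne^{-\lambda t}$, where $t$ is the last of them. The last round has no extra point, so $t=N+1-g_2$. Now fix the last frames and apply Lemma~\ref{lem:volume} to each side.
\end{proof}

\subsection{The reduction.}
Fix a deterministic two-counter machine with initial label $l_0$ and halting label $l_h$. Every other label either increments a counter, or tests a counter and decrements it if it is positive. An increment has one \emph{branch} to a next label, with operation $\mathsf{inc}$. A test has two branches, with operations $\mathsf{zero}$ and $\mathsf{dec}$. We may assume that the machine empties both counters before it halts.

We build a finite graph whose edges stand for rounds. It has a vertex $(l,\epsilon)$ for each label $l$ and sign $\epsilon\in\{+,-\}$. Consider a branch from $l$ to $l'$ on counter $c$, and a term of its operation, with sign $\epsilon'$. For each $\epsilon$, add a fresh path of three edges from $(l,\epsilon)$ to $(l',\epsilon\epsilon')$. These edges carry the three moves of the term on side $c$, and $\id$ on the other side. Add an edge carrying $(\id,\id)$ from $(l_h,\epsilon)$ to a new sink $\mathit{end}_\epsilon$. Finally, add a start vertex with an edge to $(l_0,+)$, which stands for round $0$. The graph has no self-loops.

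A \emph{complete path} $\pi$ leads from the start vertex to some $\mathit{end}_\epsilon$. We put $\operatorname{sgn}(\pi)=\epsilon$. The path defines a schedule, and we write $n(\pi)$ for its number of events after the origin.

\begin{lem}\label{lem:exclusive}
From a given origin, a word follows at most one complete path.
\end{lem}
\begin{proof}
Two distinct complete paths first differ at a vertex $(l,\epsilon)$. There they have different moves on some side $c$, and $\id$ on the other side. The two moves are both in $\{\ex_x,\ex_z\}$ or both in $\{\pr_x,\pr_y,\mrg\}$. For both paths the old frame is the same, and the events of side $c$ start at the same position. Let $q_1,q_2,\dots$ be the points that these events denote.

Suppose $c=1$. Then $\ex_z$ forces $q_3<\bar u$, while $\ex_x$ forces $q_3>\bar u'$. The moves $\pr_x$, $\pr_y$ and $\mrg$ force $q_3$ into $(\bar u,\bar u')$, $(\bar u',\bar v)$ and $(\bar v',\infty)$ respectively.

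Suppose $c=2$, so that the points come in decreasing order. Then $\ex_z$ forces $q_4<\bar u$, while $\ex_x$ forces $q_4>\bar u'$. The moves $\pr_x$, $\pr_y$ and $\mrg$ force $q_2<\bar v$, $\bar v<q_2<\bar v'$ and $q_2>\bar v'$ respectively. In each case the two moves exclude each other.
\end{proof}

For $\lambda>0$ and $0<\gamma\le1$, with delays as in Lemma~\ref{lem:prob}, define
\[
\Delta(\lambda,\gamma)=\sum_{\pi\text{ complete}}\operatorname{sgn}(\pi)\,\gamma^{n(\pi)}\Pr(\text{the word follows }\pi).
\]
The sum converges absolutely by Lemma~\ref{lem:exclusive}.

\begin{lem}\label{lem:delta}
If the machine halts, then $\Delta(\lambda,\gamma)>0$. Otherwise $\Delta(\lambda,\gamma)=0$.
\end{lem}
\begin{proof}
Group the complete paths by their sequence $\rho$ of branches from $l_0$ to $l_h$. The paths of one group arise by choosing a term for each branch independently, and the sign of a path is the product of the chosen signs. All these paths have the same $N$ and the same $n$. By Lemma~\ref{lem:prob} and linearity, the group contributes
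\[
(\gamma\lambda)^n\int\widehat{F_1}(p_1)\,\widehat{F_2}(p_2)\,e^{-\lambda(N+1-g_2)}\ \mathrm{d}p_1\,\mathrm{d}p_2 .
\]
Here $F_c$ is obtained from $1$ by applying, for each branch of $\rho$ in turn, its operation if it concerns counter $c$, and $\mathsf{skip}$ otherwise.

By Lemma~\ref{lem:counter}, the two polynomials represent the counter values as long as $\rho$ agrees with the computation of the machine. At the first wrong branch, one of them becomes $0$, and it stays $0$. So the group contributes nothing unless $\rho$ is the halting computation. In that case $F_1$ and $F_2$ both represent $0$. They are then positive multiples of monomials, and the integral is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
In each setting we build a specification whose probability exceeds $1/2$ if the machine halts, and equals $1/2$ otherwise.

\emph{Setting (1).} Let $\Sigma$ contain a letter $o$ for the origin, and a letter $(e,i)$ for the $i$-th event of the round of each edge $e$. Add an unused letter if needed to make $|\Sigma|$ even. The CTMC has one state and emits each letter at rate $1$. Its letters are uniform, its delays have rate $|\Sigma|$, and all of them are independent.

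A complete path is spelled by $o$ followed by the letters of its rounds. Let $\operatorname{succ}(\alpha)$ be the set of letters that may follow $\alpha$. This is the next letter of the same round or, at the end of a round, the first letters of the next edges. For $o$, it is the first letter of round $0$. Put
\[
\mathit{ok}_\alpha=\X\Big(\bigvee\operatorname{succ}(\alpha)\Big)\ \land\bigwedge_{(k,\beta,I)}\big(\X^k\beta\to(\neg\beta)\U_I\beta\big).
\]
The conjunction has one triple for each constraint whose earlier event has letter $\alpha$, for each possible next edge. The later event is $k$ positions further and has letter $\beta$, and $I$ is $[0,1)$ or $(1,\infty)$. On a spelling, the premise $\X^k\beta$ holds exactly when the next edge is the edge of $\beta$. As the graph has no self-loops, this is then the first occurrence of $\beta$ from the current event on. So the until formula expresses the constraint.

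Let $\mathit{last}_\epsilon$ be the last letter of the edge into $\mathit{end}_\epsilon$, and put
\[
\varphi_\epsilon=\X\Big(o\land\Big(\big(\textstyle\bigwedge_{\alpha}(\alpha\to\mathit{ok}_\alpha)\big)\U\mathit{last}_\epsilon\Big)\Big).
\]
This formula holds iff, with the second event as origin, the word spells and follows a complete path of sign $\epsilon$. A given path $\pi$ is spelled with probability $|\Sigma|^{-n(\pi)-1}$. Let $\mathit{heads}$ be the disjunction of half of the letters, and let
\[
\varphi=(\mathit{heads}\land\varphi_+)\lor(\neg\mathit{heads}\land\neg\varphi_-).
\]
The formulas $\varphi_\pm$ do not depend on the first letter. Hence
\[
\Pr(\varphi)=\frac12+\frac{\Pr(\varphi_+)-\Pr(\varphi_-)}{2}=\frac12+\frac{\Delta(|\Sigma|,1/|\Sigma|)}{2|\Sigma|},
\]
and Lemma~\ref{lem:delta} applies.

\emph{Setting (2).} The DTA resets its $12$ clocks in cyclic order, one at each event. At each event, its guards can thus compare the ages of the previous $12$ events with $1$. It first obtains a fair coin by von Neumann's method. It reads delays in pairs until exactly one delay of a pair is below $1$, and the outcome is heads if this is the first of the two. The last event read becomes the origin. The later delays are exponential of rate $1$, independent of each other and of the coin.

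For each sign $\epsilon$, there is a finite nondeterministic automaton that reads the outcomes of the comparisons, guesses a path edge by edge, and checks each constraint at its later event. It accepts on reaching $\mathit{end}_\epsilon$. On heads, the DTA runs the subset construction for $\epsilon=+$, and accepts if $\mathit{end}_+$ is reached. On tails, it runs the one for $\epsilon=-$, and accepts if the subset becomes empty before $\mathit{end}_-$ is reached.

Almost surely, the subset becomes empty or $\mathit{end}_-$ is reached. Indeed, as in the proof of Lemma~\ref{lem:prob}, the events of a completed round $r$ lie in $(r,r+1)$. So no round can be completed after a delay above $2$. The acceptance probability is therefore $\frac12+\frac12\Delta(1,1)$ by Lemma~\ref{lem:exclusive}, and Lemma~\ref{lem:delta} applies.
\end{proof}

By Theorem~\ref{thm:mtl}, the inequality $\Pr_\Cc(\varphi)>1/2$ is semi-decidable. So for MTL this problem is $\Sigma^0_1$-complete.

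\section{The time-bounded case}\label{sec:bounded}

The reduction spends three time units on each step of the machine. We now show that unbounded time is necessary. For an integer $H\ge1$, let $\Pr^H_\Cc(\varphi)$ be the probability that the finite word formed by the events in $[t_1,t_1+H)$ satisfies $\varphi$. If all intervals of $\varphi$ are bounded, with endpoints at most $M$, then $\Pr_\Cc(\varphi)=\Pr^H_\Cc(\varphi)$ for $H=|\varphi|M+1$.

\begin{thm}\label{thm:bounded}
Given $\Cc$, an MTL formula $\varphi$, an integer $H\ge1$ and a rational $\tau$, one can decide whether $\Pr^H_\Cc(\varphi)$ is smaller than, equal to or larger than $\tau$.
\end{thm}
\begin{proof}
Condition on the letter $a_1$ and the target $r_0$ of the first transition, which have rational probabilities. Shift time so that $t_1=0$. Fix the states $r_1,\dots,r_H$ at times $1,\dots,H$. We will sum over these finitely many choices.

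Run $H$ independent copies of $\Cc$ in parallel for one time unit, with copy $h$ starting in $r_h$ for $0\le h<H$. Restrict to the event that each copy $h$ ends in $r_{h+1}$. By the Markov property, the resulting measure is that of the $H$ unit pieces of the original run, restricted to the event that it passes through $r_1,\dots,r_H$.

Record the events of the copies in order of occurrence, writing $(h,a)$ for a letter $a$ of copy $h$, and put $(0,a_1)$ in front. This gives an untimed word over $\{0,\dots,H-1\}\times\Sigma$. It lists the original events by fractional part, and almost surely there are no ties. An event at place $i$ with first component $h$ precedes one at place $i'$ with first component $h'$ iff $(h,i)$ is lexicographically smaller than $(h',i')$. In that case their distance is not an integer. It is below an integer $c$ iff $h'-h<c$, or $h'-h=c$ and $i'<i$. So the semantics of $\varphi$ translates into a first-order sentence about the untimed word, and hence effectively into a deterministic finite automaton.

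The product of the $H$ copies with this automaton is a finite CTMC with a rational generator matrix $A$. Thus $\Pr^H_\Cc(\varphi)$ is an explicit rational linear combination of entries of $e^A$. Using the Jordan form of $A$, we can write $\Pr^H_\Cc(\varphi)-\tau$ as a finite sum $\sum_j\beta_je^{\alpha_j}$, where the $\alpha_j$ and $\beta_j$ are explicit algebraic numbers and the $\alpha_j$ are distinct. We conclude as in~\cite{ASSB00}. By the Lindemann--Weierstrass theorem, such a sum is zero iff all $\beta_j$ are zero. If it is not zero, numerical approximation finds its sign.
\end{proof}

\section{Conclusion}

A CTMC deactivates all clock copies of a specification again and again. This reduces questions about infinite words to the finite-word analysis of 1-ATAs. As a result, qualitative and approximate model-checking are decidable for full MTL, although its satisfiability problem on infinite words is not. Exact model-checking is undecidable, and a time bound makes it decidable.

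Several questions remain. We have treated only the pointwise semantics, and not the continuous one. We have not bounded the cost of approximation. We have also not tried to minimize the number of clocks in Theorem~\ref{thm:undec}. Is the threshold problem decidable for DTAs with two clocks?

\appendix
\section{Appendix for Section~\ref{sec:mtl}}\label{sec:appendix}

We prove the lower bounds of Theorem~\ref{thm:mtl}. Since $\Pr_\Cc(\varphi)>0$ iff $\Pr_\Cc(\neg\varphi)\neq1$, and $\EXPSPACE$ is closed under complement, it suffices to treat positivity. The encoding is in the style of~\cite{AFH96}, with enough slack in the delays to give positive probability.

Fix a deterministic one-tape Turing machine with an $\EXPSPACE$-complete language. We may assume that it uses at most $2^n$ cells on inputs of length $n\ge1$, and that it repeats its final configuration forever. Write its computation on a given input as $c_0c_1\dots=\#C_0\#C_1\dots$. Each $\#C_i$ has length $N=2^n+1$, and the state is attached to the scanned cell. Put $K=N+1$. There is a fixed function $\operatorname{next}$ such that $c_{i+K}=\operatorname{next}(c_i,c_{i+1},c_{i+2})$ for all $i\ge0$.

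The CTMC has one state and emits each letter at rate $1$. We number events from $0$. Suppose all delays between events $i$ and $i+m$ lie in $(K,K+1)$, with $m\ge1$. Then these two events are more than $mK$ apart. If $m\le K$, they are also less than $(m+1)K$ apart. Write $\Box_{m,m'}$ for $\G_{(mK,\,(m'+1)K)}$, and let $\mathit{acc}$ be the disjunction of the letters that carry the accepting state. Define
\begin{align*}
\mathit{init}&=\#\ \land\ \bigwedge_{m=1}^{n}\Box_{m,m}\,c_m\ \land\ \Box_{n+1,N-1}\,\mathit{blank}\ \land\ \Box_{N,N}\,\#,\\
\mathit{step}&=\bigwedge_{a,b,c}\big((a\land\X b\land\X\X c)\to\Box_{K,K}\operatorname{next}(a,b,c)\big),\\
\varphi&=\mathit{init}\ \land\ \big((\X_{(K,K+1)}\true\land\mathit{step})\U\mathit{acc}\big).
\end{align*}
The formula $\varphi$ has size polynomial in $n$.

Suppose a word satisfies $\varphi$, with the until formula witnessed at event $k$. Then all delays between events $0$ and $k$ lie in $(K,K+1)$. By induction on $j\le k$, event $j$ has letter $c_j$. For $j\le N$ this follows from $\mathit{init}$, and for $j\ge K$ it follows from $\mathit{step}$ at event $j-K$. So $c_k$ carries the accepting state.

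Conversely, suppose $c_k$ carries the accepting state. Consider the words that start with $c_0\dots c_{k+K+1}$ and have all delays between these events in $(K,K+1)$. For $i\le k$ and $1\le m\le m'\le K$, the operator $\Box_{m,m'}$ at event $i$ ranges over exactly the events $i+m,\dots,i+m'$. So all these words satisfy $\varphi$, and they have positive probability. Hence $\Pr_\Cc(\varphi)>0$ iff the machine accepts its input. \qed

\end{document}
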